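\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{setx}[thmx]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
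\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Dcat}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GHilb}{G\text{-}\mathrm{Hilb}(\C^3)}

\title{Tilting Ideals and Spherical Twists for Gorenstein Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Godinho's theorem on spherical twists for Gorenstein orders. Given a Gorenstein order $A$ of dimension $d$ and a finite dimensional quotient $B=A/I$ satisfying her hypotheses, we observe that $A\to B$ induces bijections on $\Ext^k_A(B,-)$ for all $k\geq 1$. This identifies the cotwist around restriction of scalars with a shift of the Nakayama functor, and two long exact sequences then show that $I$ is self-orthogonal with endomorphism ring $A$. Sphericality follows without any of the general criteria for spherical functors. The proof covers every Iwanaga--Gorenstein $B$, and applies to skew group algebras and $G$-Hilbert schemes without localising.
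\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the known symmetries of derived categories, in geometry and in representation theory alike, are spherical twists. The first were the twists of Seidel and Thomas \cite{ST}, built from a single object. In the framework of Anno and Logvinenko \cite{AL}, the object is replaced by a functor with adjoints on both sides. Such a functor has a \emph{twist}, acting on its target, and a \emph{cotwist}, acting on its source, and it is \emph{spherical} if both are equivalences.

We are concerned with the functor attached to a surjection of algebras $p\colon A\to B$ with kernel $I$. Restriction of scalars $F\colon \Dcat(B)\to\Dcat(A)$ sits in an adjoint triple
\[
F^{\LA}=-\Lt_A B\quad\dashv\quad F\quad\dashv\quad F^{\RA}=\RHom_A(B,-),
\]
and its twist is $\cT=\RHom_A(I,-)$, by \cite{Go1}. Godinho \cite{Go2} recently gave sufficient conditions for $F$ to be spherical when $A$ is a Gorenstein order. Our aim is to prove her theorem by a direct calculation with the sequence $0\to I\to A\to B\to 0$.

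\subsection{Gorenstein orders}

Let $K$ be a field and $D=\Hom_K(-,K)$. Let $\cR$ be a Cohen--Macaulay ring with canonical module $\omega$, all of whose maximal ideals have the same height $d$; for instance, $\cR$ may be local of dimension $d$. A module finite $\cR$-algebra $A$ is a \emph{Gorenstein $\cR$-order} if $\Ext^k_{\cR}(A,\omega)=0$ for $k>0$ and $\Hom_{\cR}(A,\omega)\cong A$ as $A$-bimodules.

\begin{setx}\label{setup intro}
The algebra $A$ is a Gorenstein $\cR$-order, $d\geq1$, and $p\colon A\to B$ is a surjection of $K$-algebras with kernel $I$. The algebra $B$ has finite dimension over $K$ and is perfect as a right $A$-module.
\end{setx}

Write $\cN=-\Lt_B DB$ for the Nakayama functor. Recall that $B$ is \emph{Iwanaga--Gorenstein} if it has finite injective dimension over itself on both sides. Self-injective algebras and algebras of finite global dimension are examples.

\begin{thmx}[\ref{cotwist}, \ref{main}]\label{thm intro}
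In Setup~\ref{setup intro}, let $B$ be Iwanaga--Gorenstein, with $\Ext^k_A(B,B)=0$ for $k\neq 0,d$. Then $F\colon\Db(\modu B)\to\Db(\modu A)$ is spherical. Its twist is the autoequivalence $\cT=\RHom_A(I,-)$, and its cotwist is $\cC\cong\cN[-d-1]$.
\end{thmx}

For $\cR$ local and $B$ self-injective or of finite global dimension, this is the main theorem of \cite{Go2}, namely \cite[3.9, 3.10]{Go2}. The condition $d\geq 1$ is not written there, but is necessary (see \ref{d zero}).

The proof rests on the fact that
\[
p_*\colon\Ext^k_A(B,A)\longrightarrow\Ext^k_A(B,B)\quad\text{is bijective for every }k\geq1.
\]
Both sides vanish unless $k=d$, and in degree $d$ the map is $A\otimes_ADB\to B\otimes_ADB$. Thus the only cohomology of $\RHom_A(B,B)$ besides $B$ is a copy of $DB$, and this gives the cotwist. The same bijections give $\RHom_A(B,I)\cong B[-1]$, whence $\RHom_A(I,I)\cong A$. It then remains to see that $I$ generates, which follows from a triangle identity.

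We also recover the consequences drawn in \cite[3.11--3.14]{Go2}.

\begin{corx}[\ref{intertwine}, \ref{low dim}]
Under the hypotheses of Theorem~\ref{thm intro}, $\cT F\cong F\cN[1-d]$. If $d\in\{2,3\}$, then the condition on $\Ext^k_A(B,B)$ holds whenever $I^2=I$.
\end{corx}

\subsection{Skew group algebras and $G$-Hilbert schemes}

Since $\cR$ is not required to be local, Theorem~\ref{thm intro} applies as it stands to the skew group algebra $R\#G$, where $R=\C[x,y,z]$ and $G\subset\SL(3,\C)$ is finite. In this case the Iwanaga--Gorenstein condition turns out to be automatic.

\begin{thmx}[\ref{skew}, \ref{hilb}]\label{thm skew intro}
Let $I=I^2$ be an ideal of finite codimension in $R\#G$, and put $B=(R\#G)/I$. Then $F\colon \Db(\modu B)\to\Db(\modu R\#G)$ is spherical, and so is its composite with the McKay equivalence $\Db(\modu R\#G)\to\Db(\coh\GHilb)$.
\end{thmx}

This is proved in \cite[\S4.2, \S4.3]{Go2}, by a local-to-global argument, for $G$ abelian and $B$ self-injective or of finite global dimension.

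\subsection{Relation to the literature}

The proof in \cite{Go2} starts from the description in \cite{Go1} of the cotwist in terms of the cone of $B\Lt_AB\to B$. Serre duality is used to recognise this cone as a shift of the inverse of the bimodule $DB$. The two adjoints of $F$ are then compared, and invertibility of the twist is deduced from Addington's criterion \cite{Add}, a variant of the two-out-of-four theorem of \cite{AL}. Further criteria, for restriction along maps of dg algebras in characteristic zero, are due to Zhang \cite[3.6, 3.7]{Zh}; in particular, he shows that such a functor is spherical as soon as its twist is invertible. The proof below uses none of these results. Its inputs are the injective resolution of the canonical module and the basic theorem of tilting theory, whose short proof is included.

Several of the ideas have earlier sources. Lemma~\ref{duality} is local duality in the manner of \cite[\S3]{IR}, and its formulas also occur in the proof of \cite[3.10]{Go2}. The strategy of showing directly that an ideal is a tilting module with endomorphism ring $A$ goes back to work on $2$-Calabi--Yau algebras \cite{IR,BIRS}. The closest model for \ref{ideal} is the treatment by Crawley-Boevey and Kimura \cite[\S4]{CBK} of annihilators of simple modules over Calabi--Yau algebras. The generation step in \ref{main} is a weak form of the familiar relation $\cT F\cong F\cC[2]$ \cite[\S1.3]{Add}. For contraction algebras of flops, invertibility of $\RHom_A(I,-)$ is due to Donovan and Wemyss \cite{DW}. Finally, the automatic Gorenstein property in \ref{low dim} is in the spirit of the theorem of Keller and Reiten \cite{KR} on cluster-tilted algebras.

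\section{Conventions and standard results}

\subsection{Conventions}

Unless we say otherwise, modules are right modules. For a ring $\Lambda$, the categories of all modules and of finitely generated modules are $\Mod\Lambda$ and $\modu\Lambda$, and $\Dcat(\Lambda)$ is the unbounded derived category. We write $\thick(M)$ for the thick subcategory generated by $M$. The perfect complexes are the objects of $\thick(\Lambda)$, or equivalently the compact objects of $\Dcat(\Lambda)$. Left multiplication by an element $a$ is denoted by $\lambda_a$.

\subsection{Twist and cotwist around a surjection}\label{twists}

Let $p\colon A\to B$ be a surjection of $K$-algebras with kernel $I$, where $B$ is perfect over $A$. Let $\eta$ and $\varepsilon$ be the unit and counit of $F\dashv F^{\RA}$.

\begin{definition}[{\cite{AL}}]
The \emph{twist} and \emph{cotwist} around $F$ are
\[
\cT=\cone(\varepsilon\colon FF^{\RA}\to 1)\qquad\text{and}\qquad \cC=\cone(\eta\colon 1\to F^{\RA}F)[-1],
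\]
where the cones are formed on the level of complexes. The functor $F$ is \emph{spherical} if $\cT$ and $\cC$ are equivalences.
\end{definition}

If $J$ is a K-injective complex of injective $A$-modules, then
\[
0\to\Hom_A(B,J)\to J\to\Hom_A(I,J)\to0
\]
is exact, and its first map represents $\varepsilon_J$. Hence $\cT\cong\RHom_A(I,-)$, as observed in \cite{Go1}. As $I$ is perfect, this is the derived tensor product with the bimodule complex $\RHom_A(I,A)\cong\cone(\RHom_A(B,A)\to A)$, in agreement with the definition by bimodules in \cite{AL}.

\subsection{Tilting bimodules}

The next lemma is classical \cite{Mi,Ri,Ke}.

\begin{lemma}\label{tilting}
Let $\Lambda$ be module finite over a commutative noetherian ring, and let $M$ be a $\Lambda$-bimodule on which that ring acts centrally. Assume that
\begin{enumerate}
\item[(a)] $M$ is perfect as a right module;
\item[(b)] $\lambda\colon\Lambda\to\End_\Lambda(M)$ is bijective, and $\Ext^k_\Lambda(M,M)=0$ for $k>0$;
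\item[(c)] if $X\in\Dcat(\Lambda)$ and $\RHom_\Lambda(M,X)=0$, then $X=0$.
\end{enumerate}
Then $-\Lt_\Lambda M$ and $\RHom_\Lambda(M,-)$ are mutually inverse autoequivalences of $\Dcat(\Lambda)$. Moreover, $M$ is perfect as a left module, and both functors preserve $\Db(\Mod\Lambda)$ and $\Db(\modu\Lambda)$.
\end{lemma}

\begin{proof}
The two functors are adjoint, and by (a) both commute with coproducts. The unit is invertible at $\Lambda$ by (b), and so it is invertible everywhere. By a triangle identity, $\RHom_\Lambda(M,-)$ then kills the cone of the counit, so the counit is invertible by (c).

An equivalence preserves compact objects, so $\thick(M)=\thick(\Lambda)$. The functor $\RHom_\Lambda(-,M)$ sends $M$ to the left module $\Lambda$ and sends $\Lambda$ to the left module $M$, which is therefore perfect. Since $M$ is perfect on each side, both functors preserve boundedness, and finite generation of cohomology over the base ring.
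\end{proof}

\begin{cor}[{\cite{Ha}}]\label{nakayama}
If $B$ is a finite dimensional Iwanaga--Gorenstein algebra, then $\cN$ is an autoequivalence of $\Dcat(B)$ and of $\Db(\modu B)$.
\end{cor}

\begin{proof}
Take $M=DB$ in \ref{tilting}. Condition (b) holds because $DB$ is injective and $D$ is a duality. Dualising a finite injective resolution of the left module $B$ gives (a). A finite injective resolution of the right module $B$ shows that $B\in\thick(DB)$, which gives (c).
\end{proof}

\section{Sphericality for Gorenstein orders}

\subsection{Setting}

Throughout this section we work in Setup~\ref{setup intro}. The condition on self-extensions will be referred to as
\begin{equation}\label{E}
\Ext^k_A(B,B)=0\quad\text{for all }k\neq0,d.
\end{equation}
The hypothesis that $A$ is a Gorenstein order enters the proof of Theorem~\ref{thm intro} only through the following lemma.

\begin{lemma}\label{duality}
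We have $\Ext^k_A(B,A)=0$ for $k\neq d$, and $\Ext^d_A(B,A)\cong DB$ as $A$-$B$-bimodules. Consequently there are isomorphisms, natural in the $A$-module $M$,
\begin{equation}\label{tor}
\Ext^k_A(B,M)\cong\Tor^A_{d-k}(M,DB).
\end{equation}
\end{lemma}

\begin{proof}
The minimal injective resolution $E^\bullet$ of $\omega$ has $E^i=\bigoplus_{\operatorname{ht}\mathfrak q=i}E(\cR/\mathfrak q)$ by \cite[3.3.10]{BH}. Since $A$ is a Gorenstein order, $\Hom_{\cR}(A,E^\bullet)$ is a resolution of $A$ by bimodules which are injective as right modules. Hence $\Ext^*_A(B,A)$ is the cohomology of
\[
\Hom_A(B,\Hom_{\cR}(A,E^\bullet))\cong\Hom_{\cR}(B,E^\bullet).
\]
The centre $Z$ of $B$ is artinian and module finite over $\cR$, so $B$ has finite length over $\cR$. The complex is therefore $\Hom_{\cR}(B,E^d)$, placed in degree $d$. This Matlis dual is $DB$. Indeed, $\Hom_{\cR}(Z,E^d)$ and $DZ$ are injective $Z$-modules whose socles contain each simple module exactly once, so they are isomorphic, and we apply $\Hom_Z(B,-)$.

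Now let $Q$ be a finite resolution of $B$ by finitely generated projective $A$-modules. Then $\Hom_A(Q,M)\cong M\otimes_A\Hom_A(Q,A)$, and $\Hom_A(Q,A)$ is a bounded complex of projective left modules quasi-isomorphic to $DB[-d]$. This gives \eqref{tor}.
\end{proof}

\subsection{The cotwist and the twist}

We begin with the observation on which everything else depends.

\begin{lemma}\label{key}
If \eqref{E} holds, then $p_*\colon\Ext^k_A(B,A)\to\Ext^k_A(B,B)$ is bijective for all $k\geq1$. In particular, $\Ext^d_A(B,B)\cong DB$ as $B$-bimodules.
\end{lemma}

\begin{proof}
For $k\neq d$ both sides vanish. For $k=d$, \eqref{tor} identifies $p_*$ with $A\otimes_ADB\to B\otimes_ADB$, which is bijective because $I\cdot DB=0$. Since $p$ is a bimodule map, so is $p_*$, and the last claim follows from \ref{duality}.
\end{proof}

The cotwist can be read off from this.

\begin{prop}\label{cotwist}
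If \eqref{E} holds, then $\cC\cong\cN[-d-1]$, and $DB$ is perfect as a left $B$-module.
\end{prop}

\begin{proof}
Let $q\colon P\to B$ be a projective resolution over $B^{\op}\otimes_KA$. Its terms are projective over $A$, so $F^{\RA}=\Hom_A(P,-)$, and $\eta_Y$ is the map $y\mapsto y\,q(-)$. Put $W=\Hom_A(P,B)$, a complex of $B$-bimodules. Over $A$, the complex $P$ is homotopy equivalent to a bounded complex of finitely generated projectives. Hence the same is true of $W$ over $B^{\op}$, and the natural map
\[
Y\otimes_BW\longrightarrow\Hom_A(P,Y),\qquad y\otimes f\mapsto y\,f(-),
\]
is a quasi-isomorphism for each complex $Y$ of $B$-modules. It carries $Y\otimes\eta_B$ to $\eta_Y$. Thus $\cC\cong-\Lt_B\cone(\eta_B)[-1]$, and $\cone(\eta_B)$ is perfect on the left.

The bimodule map $\eta_B\colon B\to W$ identifies $B$ with $H^0(W)=\End_A(B)$. By \eqref{E} and \ref{key}, the only remaining cohomology of $W$ is $DB$, in degree $d\geq1$. So $\cone(\eta_B)\cong DB[-d]$ in the derived category of $B$-bimodules.
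\end{proof}

The same lemma controls the ideal.

\begin{prop}\label{ideal}
If \eqref{E} holds, then $\lambda\colon A\to\End_A(I)$ is bijective, and $\Ext^k_A(I,I)=0$ for $k>0$.
\end{prop}

\begin{proof}
Let $\xi\in\Ext^1_A(B,I)$ be the class of $0\to I\to A\to B\to0$, and apply $\Hom_A(B,-)$ to this sequence. As $d\geq1$, we have $\Hom_A(B,A)=0$. By \ref{key}, it follows that $\Ext^k_A(B,I)=0$ for $k\neq1$, and that the connecting map
\[
\delta\colon B=\End_A(B)\longrightarrow\Ext^1_A(B,I),\qquad b\mapsto\lambda_b^*\,\xi,
\]
is bijective. Next apply $\Hom_A(-,I)$. This gives $\Ext^k_A(I,I)\cong\Ext^{k+1}_A(B,I)=0$ for $k>0$, together with the exact bottom row of the diagram
\[
\begin{CD}
0@>>> I @>>> A @>p>> B @>>>0\\
@. @V{\cong}VV @VV{\lambda}V @V{\cong}V{\delta}V @.\\
0@>>>\Hom_A(A,I)@>>>\End_A(I)@>{f\mapsto f_*\xi}>>\Ext^1_A(B,I)@>>>0.
\end{CD}
\]
The left square clearly commutes. Left multiplication by $a\in A$ is an endomorphism of the short exact sequence, so $(\lambda_a)_*\xi=\lambda_{p(a)}^*\xi$, and the right square commutes too. By the five lemma, $\lambda$ is bijective.
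\end{proof}

We can now finish the proof of Theorem~\ref{thm intro}.

\begin{theorem}\label{main}
If \eqref{E} holds and $B$ is Iwanaga--Gorenstein, then $F$ is spherical, both as a functor $\Dcat(B)\to\Dcat(A)$ and as a functor $\Db(\modu B)\to\Db(\modu A)$. The inverse of $\cT=\RHom_A(I,-)$ is $-\Lt_AI$.
\end{theorem}

\begin{proof}
The cotwist is an equivalence by \ref{cotwist} and \ref{nakayama}. For the twist we apply \ref{tilting} with $M=I$. Condition (a) holds because $B$ is perfect, and (b) is \ref{ideal}. To check (c), suppose that $\cT X=0$, so that $\varepsilon_X$ is invertible. Put $Y=F^{\RA}X$. The triangle identity $F^{\RA}(\varepsilon_X)\circ\eta_Y=1_Y$ shows that $\eta_Y$ is invertible, that is, $\cC Y=0$. Hence $Y=0$, and so $X\cong FY=0$.

By \ref{tilting}, $\cT$ is an autoequivalence of $\Dcat(A)$, $\Db(\Mod A)$ and $\Db(\modu A)$, and $I$ is perfect as a left module. Thus $B$ is perfect over $A$ on both sides, and the adjoint triple $F^{\LA}\dashv F\dashv F^{\RA}$ restricts to the bounded derived categories of finitely generated modules.
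\end{proof}

\begin{remark}\label{d zero}
If $d=0$, then the proof of \ref{duality} still gives $\Ext^{>0}_A(B,A)=0$. The perfect module $B$ is then projective, $\eta$ is invertible and $\cC=0$. So in dimension zero the conclusion of \ref{main} fails for every $B\neq0$, for example when $\cR=A=B=K$.
\end{remark}

The action of the twist on $B$-modules is also easy to compute. When $B$ is self-injective, let $P_i$ be the indecomposable projectives and $S_i$ their tops, and define the Nakayama permutation $\sigma$ by $\operatorname{soc}P_i\cong S_{\sigma(i)}$.

\begin{cor}\label{intertwine}
If \eqref{E} holds, then $\RHom_A(I,B)\cong DB[1-d]$ as complexes of $B$-$A$-bimodules, and $\cT F\cong F\cN[1-d]$. If in addition $B$ is self-injective, then $\cT(S_i)\cong S_{\sigma^{-1}(i)}[1-d]$.
\end{cor}

\begin{proof}
Since $\Hom_A(B,B)\to\Hom_A(A,B)$ is bijective, there are bimodule isomorphisms
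\begin{equation}\label{shift}
\Ext^k_A(I,B)\cong\Ext^{k+1}_A(B,B)\qquad(k\geq0).
\end{equation}
The first claim follows from \eqref{E} and \ref{key}. As $I$ is perfect, $\cT FY\cong Y\Lt_B\RHom_A(I,B)$ naturally in $Y$, which gives the second. If $B$ is self-injective, then $\cN$ restricts to an autoequivalence of $\modu B$. It sends $P_i$ to the injective hull $P_{\sigma^{-1}(i)}$ of $S_i$, and hence sends $S_i$ to $S_{\sigma^{-1}(i)}$.
\end{proof}

\subsection{Dimensions $2$ and $3$}

In low dimensions, idempotent ideals satisfy \eqref{E}. This condition on $I$ is left-right symmetric, which often makes the assumption on $B$ unnecessary.

\begin{cor}\label{low dim}
Suppose that $d\in\{2,3\}$ and $I^2=I$. Then \eqref{E} holds. If moreover $B$ is Iwanaga--Gorenstein, or $B$ is perfect as a left $A$-module, then $F$ is spherical with cotwist $\cN[-d-1]$.
\end{cor}

\begin{proof}
By \eqref{tor}, $\Ext^k_A(B,B)=0$ for $k>d$. The isomorphism \eqref{shift} does not use \eqref{E}, and gives $\Ext^1_A(B,B)\cong\Hom_A(I,B)$. This vanishes because $I=I^2$ and $BI=0$. By \eqref{tor} again, $\Ext^{d-1}_A(B,B)\cong\Tor_1^A(B,DB)$. This embeds in $I\otimes_ADB$, which vanishes because $I=I^2$ and $I\cdot DB=0$. So \eqref{E} holds.

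Suppose that $B$ is perfect as a left $A$-module. Then $A^{\op}\to B^{\op}$ satisfies the same hypotheses as $p$. Applying \ref{cotwist} to both maps shows that $DB$ is perfect over $B$ on both sides, so $B$ is Iwanaga--Gorenstein. In either case, \ref{cotwist} and \ref{main} now apply.
\end{proof}

\section{Skew group algebras and $G$-Hilbert schemes}

\subsection{Autoequivalences of skew group algebras}

We fix the following data.

\begin{setup}\label{skew setup}
Let $G\subset\SL(3,\C)$ be a finite group, acting on $R=\C[x,y,z]$, and put $S=R^G$. Let $I=I^2$ be an ideal of finite codimension in the skew group algebra $R\#G$, with quotient $B$.
\end{setup}

We use three standard facts. First, $S$ is a normal Gorenstein affine domain of dimension $3$, over which $R$ is a finitely generated maximal Cohen--Macaulay module \cite[\S6.4]{BH}. Second, $R\#G$ has global dimension $3$, and is isomorphic to $\End_S(R)$ since $G$ contains no pseudo-reflections; see \cite[Chapter 5]{LW} and \cite[4.2]{IT}. Third, if $M$ is a reflexive module over a noetherian normal domain $S$, then $\Hom_S(\End_S(M),S)\cong\End_S(M)$ as bimodules \cite[2.4(3)]{IR}.

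\begin{theorem}\label{skew}
In Setup~\ref{skew setup}, the functor $F\colon\Db(\modu B)\to\Db(\modu R\#G)$ is spherical, with twist $\RHom_{R\#G}(I,-)$ and cotwist $\cN[-4]$.
\end{theorem}

\begin{proof}
Every maximal ideal of $S$ has height $3$, and $S$ is its own canonical module. As an $S$-module, $R\#G$ is a finite direct sum of copies of $R$, so $\Ext^{>0}_S(R\#G,S)=0$. By the second and third facts, $R\#G$ is therefore a Gorenstein $S$-order. Its global dimension is finite, so $B$ is perfect over it on both sides. Now apply \ref{low dim} with $\cR=S$.
\end{proof}

In particular, every finite dimensional quotient of $R\#G$ by an idempotent gives a spherical twist. The global dimension of the quotient, studied for certain cyclic groups in \cite[\S4.4]{Go2}, need not be determined.

\subsection{Autoequivalences of $G$-Hilbert schemes}

By Bridgeland, King and Reid \cite{BKR}, there is an equivalence $\Phi\colon\Db(\modu R\#G)\to\Db(\coh\GHilb)$.

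\begin{cor}\label{hilb}
In Setup~\ref{skew setup}, the functor $\Phi F\colon\Db(\modu B)\to\Db(\coh\GHilb)$ is spherical, with twist $\Phi\circ\RHom_{R\#G}(I,-)\circ\Phi^{-1}$ and cotwist $\cN[-4]$.
\end{cor}

\begin{proof}
The adjoints of $\Phi F$ are $F^{\LA}\Phi^{-1}$ and $F^{\RA}\Phi^{-1}$. For the latter adjunction, the unit is $\eta$ and the counit is $\Phi\varepsilon\Phi^{-1}$. So the cotwist is unchanged and the twist is conjugated by $\Phi$, and the claim follows from \ref{skew}.
\end{proof}

\begin{thebibliography}{BIRS}

\bibitem[Add]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

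\bibitem[BIRS]{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for $2$-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[CBK]{CBK} W.~Crawley-Boevey and Y.~Kimura, \emph{On deformed preprojective algebras}, arXiv:2108.00795.

\bibitem[DW]{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

\bibitem[Go1]{Go1} M.~Godinho, \emph{A twist on ring morphisms and crepant contractions}, arXiv:2410.24030.

\bibitem[Go2]{Go2} M.~Godinho, \emph{Spherical twists for Gorenstein orders and $G$-Hilb}, arXiv:2605.14864.

\bibitem[Ha]{Ha} D.~Happel, \emph{On Gorenstein algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. \textbf{95}, Birkh\"auser, 1991, 389--404.

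\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[IT]{IT} O.~Iyama and R.~Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. \textbf{356} (2013), 1065--1105.

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[KR]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem[LW]{LW} G.~Leuschke and R.~Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. \textbf{181}, Amer. Math. Soc., 2012.

\bibitem[Mi]{Mi} Y.~Miyashita, \emph{Tilting modules of finite projective dimension}, Math. Z. \textbf{193} (1986), 113--146.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

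\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Zh]{Zh} H.~Zhang, \emph{Spherical sources from derived quotients}, arXiv:2612.10166.

\end{thebibliography}

\end{document}
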